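\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact droplet and chaos exponents in the non-extensive region\\ of the one-dimensional long-range Ising spin-glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Ising spin-glass on a ring with Gaussian couplings $J(r)\propto r^{-\sigma}$, small-size numerics have suggested a droplet exponent $\theta\simeq1/3$ and chaos exponents $\zeta_H\simeq\zeta_J\simeq1/6$ throughout $0\le\sigma<1/2$. We prove that $\theta=1/6$ and $\zeta_H=\zeta_J=1/3$ for $\sigma<7/24$ in the temperature window $\sigma/(1-\sigma)<T^2<1$. The proof starts from the recent fluctuation theorem for the Sherrington-Kirkpatrick model and adds two estimates. First, the free-energies of the two models have the same mean and standard deviation up to $O(\log N+N^{4\sigma-1})$, even though replica symmetry is broken. Second, the Periodic-Antiperiodic difference carries a finite fraction of the sample-to-sample variance. For all $\sigma<1/2$ and $0\le T<1$ we obtain $\theta\le\max(7/30,\,1/10+4\sigma/5)$, which excludes the value $1/3$ at zero temperature for $\sigma<7/24$. At $T=0$ we also prove $\zeta_H=1/2-\theta$ for every $\sigma$, and $\zeta_J=1/2-\theta$ for $\sigma<1/2$.
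\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chaos of the renormalized coupling}

A spin-glass is called chaotic when a weak change of its parameters alters its effective couplings at large scales \cite{BM,FH}. For a sample of $N$ spins, the effective coupling is the change of free-energy between Periodic and Antiperiodic boundary conditions. Its growth defines the droplet exponent $\theta$:
\begin{equation}
J^R\equiv F^{(P)}-F^{(AP)},\qquad \Delta_N^2\equiv\E\big[(J^R)^2\big]=N^{2\theta+o(1)} .
\end{equation}
Here $\E$ is the disorder average. Let $J^R_\delta$ be the effective coupling of the same sample after a perturbation of amplitude $\delta$. The chaos exponent $\zeta$ of this perturbation is read from
\begin{equation}
C_\delta(N)\equiv\frac{\E[J^RJ^R_\delta]}{\sqrt{\E[(J^R)^2]\,\E[(J^R_\delta)^2]}}\simeq1-a\,(\delta N^{\zeta})^2 .
\label{defzeta}
\end{equation}
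We consider a uniform magnetic field $H$ (exponent $\zeta_H$) and a perturbation of the disorder (exponent $\zeta_J$).

\subsection{Previous work on the long-range model}

Monthus and Garel \cite{MG} measured these exponents for the long-range ring of Ref.~\cite{KAS}, by exact enumeration at $T=0$ for $N\le24$. Their data support $\zeta_H=1/2-\theta$. In the non-extensive region $0\le\sigma<1/2$ they found $\zeta_H\simeq\zeta_J\simeq1/6$, in line with the value $\theta\simeq1/3$ measured in Ref.~\cite{KY}. A later replica calculation predicted instead $\theta=1/6$ \cite{AWMK}, but the accompanying simulations were strongly affected by finite-size effects.

The non-extensive region is expected to share the thermodynamics of the Sherrington-Kirkpatrick (SK) model \cite{Mori,WY}; see \cite{BS} for rigorous comparisons of limiting free-energies. Such comparisons are accurate to $o(N)$ and do not reach the scale of $J^R$.

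Rigorous progress is recent. For the SK model, Aronow and Lopatto \cite{AL} bounded the fluctuation exponent of the free-energy between $2/15$ and $7/30$, and Ref.~\cite{OAI} proved that it equals $1/6$ at every temperature $0<T<1$. For $1/2<\sigma<1$, spin-glass order and replica symmetry breaking were established in Refs.~\cite{Franz,FPRT}. To our knowledge, no exact value of $\theta$, $\zeta_H$ or $\zeta_J$ has been proved in the spin-glass phase of the ring, even at $\sigma=0$.

\subsection{Results and organization of the paper}

The normalization is such that the SK critical temperature is $1$. Throughout, $\sigma$ and $T=1/\beta$ are fixed and $N$ is large. The positive constants $c,C$, and those implied by $\asymp$, may depend on $\sigma$ and $T$.

\begin{theorem}[exact exponents]\label{T1}
Suppose that
\begin{equation}
0\le\sigma<\frac7{24},\qquad \frac{\sigma}{1-\sigma}<T^2<1 .
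\label{window}
\end{equation}
Then $\theta=1/6$ and $\zeta_J=\zeta_H=1/3$. Precisely,
\[
\Delta_N=N^{1/6+o(1)},\qquad \lim_{\delta\to0}\frac{1-C_\delta(N)}{\delta^2}=N^{2/3+o(1)},\qquad \frac{1-C_H(N)}{H^2}=N^{2/3+o(1)} .
\]
The last relation holds at $H=h/\sqrt N$, for any sufficiently small fixed $h>0$.
\end{theorem}

\begin{theorem}[bound down to $T=0$]\label{T2}
For $0\le\sigma<1/2$ and $0\le T<1$,
\[
\Delta_N\le N^{\max(7/30,\ 1/10+4\sigma/5)+o(1)} .
\]
\end{theorem}

\begin{theorem}[scaling relations at $T=0$]\label{T3}
At $T=0$, one has $\lim_{H\to0}(1-C_H)/H^2\asymp N/\Delta_N^2$ for every $\sigma\ge0$, and $\lim_{\delta\to0}(1-C_\delta)/\delta^2\asymp N/\Delta_N^2$ for $\sigma<1/2$.
\end{theorem}

The window (\ref{window}) is the whole interval $0<T<1$ at $\sigma=0$, and it is $1/\sqrt3<T<1$ at $\sigma=1/4$.

Section \ref{s_model} recalls the model and the published results that we use. The droplet exponent is studied in Section \ref{s_theta}, and the two chaos exponents in Sections \ref{s_H} and \ref{s_J}. Section \ref{s_concl} summarizes the results and their limits. The Appendix proves the main technical estimate, on the spatial homogeneity of the overlap.

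\section{Reminder on the model}
\label{s_model}

\subsection{Couplings and boundary conditions}

The energy is $-\sum_{i<j}J_{ij}S_iS_j$ with $S_i=\pm1$. The $J_{ij}$ are independent centered Gaussians of variance
\begin{equation}
v_{ij}=v(i-j)=\frac{\gamma_N}{N}\left|\sin\frac{\pi(i-j)}N\right|^{-2\sigma},\qquad v_{ii}=0,\qquad \sum_jv_{ij}=1 ,
\end{equation}
where the last condition fixes $\gamma_N$. We call $V=(v_{ij})$ the variance profile. We write $\Phi(J)=-F=T\ln Z$, with the usual limit at $T=0$. This is a convex function of $J$.

The Antiperiodic sample has couplings $\eta_{ij}J_{ij}$. Here $\eta_{ij}=-1$ if the shortest path from $i$ to $j$ uses the bond $(N,1)$, and $\eta_{ij}=1$ otherwise. For antipodal pairs we choose one of the two shortest paths by an independent fair coin, which preserves the rotation symmetry in law. Given these coins, $\eta J$ and $J$ have the same law, so that
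\begin{equation}
J^R=\Phi(\eta J)-\Phi(J),\qquad \E J^R=0,\qquad \Delta_N^2\le4\Var\Phi .
\label{trivial}
\end{equation}
Let $m_{ij}=\langle S_iS_j\rangle$ be the correlation matrix of the Periodic sample and $\tilde m$ that of the Antiperiodic one. Both are positive semidefinite with unit diagonal, and
\begin{equation}
\partial J^R/\partial J_{ij}=\eta_{ij}\tilde m_{ij}-m_{ij}.
\label{grad}
\end{equation}
We denote by $d_{ij}\le N/2$ the distance along the ring, by $\circ$ the entrywise product, and by $\|\cdot\|$ and $\|\cdot\|_2$ the operator and Hilbert-Schmidt norms.

\subsection{Non-extensive region $0\le\sigma<1/2$}

Here $\gamma_N\to1/I_\sigma$, where $I_\sigma=\int_0^1\sin^{-2\sigma}(\pi x)\,dx$. Hence
\begin{equation}
c/N\le v_{ij}\le CN^{2\sigma-1}d_{ij}^{-2\sigma}\qquad(i\ne j).
\label{vbounds}
\end{equation}
Our errors will be measured by
\begin{equation}
D_N\equiv\ln N+\sum_{i,j}v_{ij}^2\le C\big(\ln N+N^{4\sigma-1}\big).
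\end{equation}
The restriction $\sigma<7/24$ in Eq.~(\ref{window}) makes $D_N$ smaller than $N^{1/6}$ by a power of $N$.

\subsection{Published results used below}

Let $\Phi^{SK}_N$ correspond to the variances $v_{ij}=1/N$, and let $e_T=\lim\E\Phi^{SK}_N/N$.

(R1) For fixed $0<T<1$, $\Var\Phi^{SK}_N=N^{1/3+o(1)}$ \cite{OAI}.

(R2) For fixed $0\le T<1$, all $N$ and all small $\mu>0$,
\[
\E\Phi_N^{SK}\ge Ne_T-CN^{1/3},\qquad \mu^{-1}\ln\E\, e^{\mu\Phi_N^{SK}}\le N(e_T+C\mu^5).
\]
These are Theorems 1.1--1.4 of Ref.~\cite{AL}, together with the fifth-order bound stated in Section 1.2 there.

(R3) For independent centered Gaussian couplings, $\E\Phi$ is jointly concave in their variances. This is due to Pei; a proof is given in Lemma 6 of Ref.~\cite{Franz}.

(R4) For a convex Lipschitz function $\Phi$ of a Gaussian vector, $\Lambda(\mu)=\mu^{-1}\ln\E e^{\mu\Phi}$ is convex in $\mu$ \cite{Chen}. Note that $\Lambda(0)=\E\Phi$ and $\Lambda'(0)=\frac12\Var\Phi$.

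(R5) For $\beta>1$, $\beta e_T<\ln2+\beta^2/4$ \cite{Toninelli}.

We also use two standard Gaussian identities \cite{Talagrand,Chatterjee}. For a centered Gaussian vector with covariance $\mathcal C_t$,
\begin{equation}
\frac{d}{dt}\E f=\frac12\sum_{x,y}\dot{\mathcal C}_t(x,y)\,\E\,\partial_x\partial_yf .
\label{interp}
\end{equation}
Next, let $J^{(\rho)}=\rho J+\sqrt{1-\rho^2}J'$, with $J'$ an independent copy of $J$, and put $(\mathcal T_\rho f)(J)=\E[f(J^{(\sqrt\rho)})\,|\,J]$. For Lipschitz $f$,
\begin{equation}
\E[f(J)^2]-\E[f(J)f(J^{(\rho_0)})]=\int_{\rho_0}^1d\rho\sum_{i<j}v_{ij}\,\E\Big[\big(\mathcal T_\rho\,\partial f/\partial J_{ij}\big)^2\Big].
\label{cov}
\end{equation}

\section{Droplet exponent $\theta(\sigma)$}
\label{s_theta}

\subsection{Comparison with the SK model}

Let $U$ be the profile with all off-diagonal entries equal to $1/(N-1)$. Put $W=V-U$, so that $W\one=0$, and interpolate through $V_t=U+tW$ for $0\le t\le1$.

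Take two samples with profile $V_t$ whose corresponding couplings have correlation $\rho\in[0,1]$. Draw $S$ and $S'$ independently from their Gibbs measures, and write $\langle\cdot\rangle_{12}$ for this average. With the local overlap $\tau_i=S_iS_i'$, define
\[
Q(\tau)=\tfrac12\beta^2\,\tau^{\top}W\tau .
\]

\begin{lemma}[homogeneity of the overlap]\label{L1}
Suppose that $\sigma<1/2$ and $T^2>\sigma/(1-\sigma)$. Let $K$ be a deterministic symmetric matrix with $K\one=0$, $\|K\|_2\le2$ and $|\Tr K|\le2$. Then, uniformly in $t,\rho\in[0,1]$,
\[
\E\Big[\big\langle|Q(\tau)|+|\tau^{\top}K\tau|\big\rangle_{12}^{\,2}\Big]\le CD_N^2 .
\]
\end{lemma}

The proof is in the Appendix. The lemma puts no restriction on the total overlap $\sum_i\tau_i$, which fluctuates at order $N$ below $T=1$. Only the spatial variations of $\tau$ are controlled.

Let $\Psi_t=\ln Z$ for the profile $V_t$, and take $\rho=1$. Since $Q(\one)=0$, Eq.~(\ref{interp}) gives
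\[
\frac d{dt}\E f(\Psi_t)=\frac12\E\big[(f''-f')(\Psi_t)\,\langle Q\rangle_{12}\big].
\]
In particular,
\[
\frac d{dt}\E\Psi_t=-\frac12\E\langle Q\rangle_{12},\qquad
\frac d{dt}\Var\Psi_t=\E\langle Q\rangle_{12}-\E\big[(\Psi_t-\E\Psi_t)\langle Q\rangle_{12}\big].
\]
By Lemma \ref{L1} and the Cauchy-Schwarz inequality, the derivatives of $\E\Psi_t$ and of $\sqrt{1+\Var\Psi_t}$ are both $O(D_N)$.

The profile $U$ is obtained from the SK model by adding independent couplings of total variance $1/2$. The resulting change $\xi$ of $\ln Z$ satisfies $\E e^{\xi}=e^{\beta^2/4}$. By Jensen's inequality, $\xi$ is also bounded below by a variable of $L^2$ norm at most $\beta$. Thus $\xi$ is bounded in $L^2$. Under the hypotheses of Lemma \ref{L1} we conclude that
\begin{equation}
\big|\E\Phi-\E\Phi^{SK}_N\big|+\Big|\sqrt{\Var\Phi}-\sqrt{\Var\Phi_N^{SK}}\Big|\le CD_N .
\label{universality}
\end{equation}
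In the window (\ref{window}), (R1) now gives
\begin{equation}
\Var\Phi=N^{1/3+o(1)} .
\label{varphi}
\end{equation}

\subsection{From sample-to-sample fluctuations to the domain wall}

Eqs.~(\ref{trivial}) and (\ref{varphi}) give $\theta\le1/6$. For the lower bound we must show that the fluctuations do not cancel between the two boundary conditions. The reason is that a spatially homogeneous positive semidefinite matrix cannot remain positive after multiplication by $\eta$.

\begin{lemma}\label{L2}
Let $w_{ij}=\cos(3\pi d_{ij}/N)$. For any positive semidefinite matrices $M$ and $\tilde M$,
\[
\|M\|_2\,\|M-\eta\circ\tilde M\|_2\ge-\sum_{i,j}w_{ij}M_{ij}^2 .
\]
\end{lemma}

{\it Proof.} For $1\le i,j\le N$ we have $\eta_{ij}w_{ij}=\cos(3\pi(i-j)/N)$. For antipodal pairs both sides vanish. The right-hand side is a positive semidefinite kernel, so the Schur product theorem gives
\[
0\le\sum_{i,j}\eta_{ij}w_{ij}M_{ij}\tilde M_{ij}=\sum_{i,j}w_{ij}M_{ij}^2-\sum_{i,j}w_{ij}M_{ij}\big(M_{ij}-\eta_{ij}\tilde M_{ij}\big).
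\]
The last sum is at most $\|M\|_2\|M-\eta\circ\tilde M\|_2$ in absolute value. $\square$

The row average $\bar w$ of $w$ tends to $-2/(3\pi)<-1/5$. We can therefore write
\begin{equation}
w_{ij}=\bar w+NK_{ij},\qquad \bar w\le-1/5,
\label{wK}
\end{equation}
where $K$ satisfies the hypotheses of Lemma \ref{L1}.

Apply Lemma \ref{L2} to $M=\mathcal T_\rho m$ and $\tilde M=\mathcal T_\rho\tilde m$, which are averages of positive semidefinite matrices. Set
\[
\mathcal A(\rho)=\E\|M\|_2^2,\qquad \mathcal B(\rho)=\E\|M-\eta\circ\tilde M\|_2^2 .
\]
We have $\E M_{ij}^2=\E\langle\tau_i\tau_j\rangle_{12}$ at $t=1$ and correlation $\rho$. Lemmas \ref{L1} and \ref{L2} thus give $\sqrt{\mathcal A\mathcal B}\ge\mathcal A/5-CND_N$. If $\mathcal A\ge10CND_N$, this implies $\mathcal B\ge\mathcal A/100$. So in all cases, with a new constant $C$,
\begin{equation}
\mathcal B(\rho)\ge\mathcal A(\rho)/100-CND_N .
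\label{BA}
\end{equation}
Writing $V=U+W$ and using Lemma \ref{L1} once more,
\begin{equation}
\sum_{i<j}v_{ij}\,\E M_{ij}^2\le\mathcal A(\rho)/N+CD_N .
\label{vA}
\end{equation}

Now use Eq.~(\ref{cov}) with $\rho_0=0$, first for $J^R$ and then for $\Phi$. By Eqs.~(\ref{grad}), (\ref{vbounds}), (\ref{BA}) and (\ref{vA}),
\begin{equation}
\Delta_N^2\ge\frac cN\int_0^1\mathcal B(\rho)\,d\rho\ge c'\,\Var\Phi-CD_N .
\label{lower}
\end{equation}
Together with Eqs.~(\ref{trivial}) and (\ref{varphi}), this proves that in the window (\ref{window})
\begin{equation}
\boxed{\ \Delta_N=N^{1/6+o(1)}\ }
\label{theta}
\end{equation}

For later use we check that there is spin-glass order in this window. Let $p(s)=\E\ln Z$ for the profile $sV$. By (R3), Eq.~(\ref{universality}) and (R5),
\[
\frac{\beta^2}2\Big(\frac N2-\sum_{i<j}v_{ij}\E m_{ij}^2\Big)=p'(1)\le p(1)-p(0)\le N\Big(\frac{\beta^2}4-c\Big).
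\]
Hence $\sum_{i<j}v_{ij}\E m_{ij}^2\ge cN$. Eqs.~(\ref{vA}) and (\ref{BA}) at $\rho=1$ then give
\begin{equation}
\E\|m\|_2^2\ge cN^2,\qquad \E\|m-\eta\circ\tilde m\|_2^2\ge cN^2 .
\label{order}
\end{equation}

\subsection{Bound valid down to zero temperature}

We now prove Theorem \ref{T2}. As in Ref.~\cite{AL}, we bound $\Lambda(\mu)-\Lambda(0)$ and apply (R4). The additional step is to place the ring between two SK-type models.

{\it Spectrum of the profile.} The eigenvalues of $V$ are $\kappa_k=\sum_{d=1}^{N-1}v(d)\cos(2\pi kd/N)$, with $\kappa_0=1$. Put $v_*=2v(1)-v(2)=O(N^{2\sigma-1})$. For $1\le k\le N/2$,
\begin{equation}
-v_*\le\kappa_k\le\min\big(1-c,\ Ck^{2\sigma-1}\big).
\label{spectrum}
\end{equation}
The bound $1-c$ follows from $v(d)\ge c/N$. The bound $Ck^{2\sigma-1}$ follows by splitting the sum at $d=N/k$ and summing the tail by parts. For the lower bound, extend $v$ periodically with the value $v_*$ at $d=0$. Its second differences $\nabla^2v(d)$ are then nonnegative for $d\ne0$, and
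\[
\kappa_k+v_*=\sum_{d\neq0}\nabla^2v(d)\,\frac{1-\cos(2\pi kd/N)}{2-2\cos(2\pi k/N)}\ge0 .
\]

{\it Gaussian comparison.} For a profile with unit row sums, the energy difference between $S$ and $S'$ has variance
\[
\mathcal I(S,S')=N-\tau^{\top}V\tau .
\]
A diagonal part of the profile, if there is one, counts in the row sums but carries no coupling. Let $\Sigma$ be the variance of the energy of one configuration. For $0\le\mu\le\beta$, Eq.~(\ref{interp}) gives
\begin{equation}
\dot\Lambda(\mu)=\frac\mu2\,\dot\Sigma+\frac{\beta-\mu}4\,\E_\mu\langle\dot{\mathcal I}(S,S')\rangle ,
\label{slepian}
\end{equation}
where $\E_\mu$ is the disorder average weighted by $e^{\mu\Phi}$. So $\Lambda(\mu)$ increases when $\Sigma$ and $\mathcal I$ do, and $\E\Phi$ increases when $\mathcal I$ does. Both statements pass to the limit $T=0$.

{\it Lower bound on $\Lambda(0)$.} Cut the ring into $n$ arcs of length $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$. Let $P_n$ be the orthogonal projector on the vectors that are constant on each arc. As a variance profile, $P_n$ describes $n$ independent SK models.

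The average $\bar P_n$ of $P_n$ over rotations is circulant and positive semidefinite, with unit row sums. Its $k$-th eigenvalue is at least $1-(2\pi k/n)^2$, because the phase of the $k$-th Fourier mode varies by at most $2\pi k/n$ on an arc. Also $\bar P_N$ is the identity.

Take $n=\min(N,n^*)$, where $n^*$ is a random power of two with
\[
\mathrm{Prob}(n^*\ge2^j)=\min\big(1,\,A\,2^{j(2\sigma-1)}\big).
\]
Let $V'$ be the average of $\bar P_n$ over $n$. Choose $B$ with $(2\pi/B)^2\le c$, where $c$ is the constant of Eq.~(\ref{spectrum}). Keeping only the event $n^*\ge Bk$, we see that the $k$-th eigenvalue of $V'$ is at least
\[
(1-c)\min\big(1,\,A(2Bk)^{2\sigma-1}\big).
\]
For a large constant $A$ this is at least $\kappa_k$, so $V'-V$ is positive semidefinite.

By Eq.~(\ref{slepian}), $\E\Phi$ is at least as large for $V$ as for $V'$. By concavity (R3), its value for $V'$ is at least the average over $n$ of its values for $P_n$. Applying (R2) to each arc gives
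\begin{equation}
\Lambda(0)\ge Ne_T-C\,\E\big[n\,(N/n)^{1/3}\big]\ge Ne_T-C\mathcal E_N,\qquad \mathcal E_N\equiv(N^{1/3}+N^{2\sigma})\ln N .
\label{mean}
\end{equation}

{\it Upper bound on $\Lambda(\mu)$.} By Eq.~(\ref{spectrum}), $\mathcal I\le(1+v_*)\,[N-(\sum_i\tau_i)^2/N]$, and the bracket is the value of $\mathcal I$ in the SK model. Put $\alpha=v_*+1/N$. Then both $\mathcal I$ and $\Sigma$ are dominated by those of the SK model with couplings multiplied by $1+\alpha$. Since $\Phi((1+\alpha)J)\le(1+\alpha)\Phi(J)$, Eq.~(\ref{slepian}) and (R2) give
\[
\Lambda(\mu)\le Ne_T+CN^{2\sigma}+CN\mu^5 .
\]

Finally, by (R4) and Eq.~(\ref{mean}),
\[
\Var\Phi\le\frac{2[\Lambda(\mu)-\Lambda(0)]}{\mu}\le C\,\frac{\mathcal E_N+N\mu^5}{\mu}.
\]
The choice $\mu=(\mathcal E_N/N)^{1/5}$ yields $\Var\Phi\le CN^{1/5}\mathcal E_N^{4/5}$. With Eq.~(\ref{trivial}), this proves Theorem \ref{T2}.

\section{Magnetic field chaos exponent $\zeta_H(\sigma)$}
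\label{s_H}

\subsection{Droplet prediction}

The Imry-Ma argument compares a magnetic energy $H\sqrt N$ with $N^\theta$, which suggests $\zeta_H=1/2-\theta$ \cite{FH,MG}. It assumes that the two boundary conditions produce macroscopically different spin configurations. This can be checked by moving the Antiperiodic cut.

Move the cut by $\lfloor N/2\rfloor$ sites. This is a gauge transformation of the Antiperiodic sample. It changes the sign of $\tilde m_{ij}$ exactly for the pairs separated by the two cuts. By rotation symmetry, it does not change $\E\|m-\tilde m\|_2^2$.

For a separated pair, the sum of the two contributions is $(m_{ij}-\tilde m_{ij})^2+(m_{ij}+\tilde m_{ij})^2\ge2m_{ij}^2$. Among the pairs at distance $d$, a fraction at least $d/N$ is separated, and $\E m_{ij}^2$ depends only on $d_{ij}$. Therefore
\begin{equation}
\E\|m-\tilde m\|_2^2\ge\sum_{i,j}\frac{d_{ij}}N\,\E m_{ij}^2\ge cN^2 .
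\label{different}
\end{equation}
The last inequality holds whenever $\E\|m\|_2^2\ge c'N^2$, since the pairs with $d_{ij}\le c'N/8$ contribute at most half of that amount. It thus holds at $T=0$ for every $\sigma$, where $m_{ij}^2=1$. It also holds in the window (\ref{window}), by Eq.~(\ref{order}).

Below we replace $J_{ij}$ by $\varepsilon_i\varepsilon_jJ_{ij}$, with independent fair signs $\varepsilon_i$. This preserves the law of the disorder and the zero-field value of $J^R$.

\subsection{Exact result at zero temperature}

Let $\pm S$ and $\pm\tilde S$ be the almost surely unique ground states for the two boundary conditions. A small field $H>0$ lowers the ground state energy by $H|\sum_iS_i|$, and no field lowers it by more than $HN$. By dominated convergence, $J^R_H=J^R+H\chi+o(H)$ in $L^2$, where
\[
\chi=\Big|\sum_i\varepsilon_i\tilde S_i\Big|-\Big|\sum_i\varepsilon_iS_i\Big| .
\]

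Suppose that $S$ and $\tilde S$ agree on $n$ sites. Given $J$, we have $\chi=|x-y|-|x+y|$, where $x$ and $y$ are independent sums of $n$ and $N-n$ fair signs. The conditional mean of $\chi$ vanishes, so $\chi$ is orthogonal to $J^R$.

Moreover $|\chi|=2\min(|x|,|y|)$. By the Paley-Zygmund inequality, the conditional second moment of $\chi$ is of order $\min(n,N-n)$. Since $\|m-\tilde m\|_2^2=8n(N-n)$, Eq.~(\ref{different}) gives $\E\chi^2\asymp N$. Hence
\begin{equation}
\lim_{H\to0}\frac{1-C_H(N)}{H^2}=\frac{\E\chi^2}{2\Delta_N^2}\asymp\frac N{\Delta_N^2}.
\end{equation}
This is the first part of Theorem \ref{T3}.

\subsection{Exact result at positive temperature}

At $T>0$ the free-energy is smooth and even in $H$, so $1-C_H$ starts at order $H^4$. We therefore evaluate Eq.~(\ref{defzeta}) at $H=h/\sqrt N$, the scale at which the field begins to select the sign of the magnetization.

The field changes $F$ by $-T\ln\langle\cosh y\rangle$, where $y=\beta H\sum_i\varepsilon_iS_i$. We have
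\[
\frac{\langle y^2\rangle}2-\frac{\langle y^4\rangle}{12}\le\ln\langle\cosh y\rangle\le\frac{\langle y^2\rangle}2+\frac{\langle y^4\cosh y\rangle}{24}.
\]
For each $S$, the variable $y$ is sub-Gaussian in $\varepsilon$ with variance $\beta^2h^2$. It follows that for $h\le1$, uniformly in $N$,
\[
J^R_H-J^R=-\frac{\beta h^2}{2N}\sum_{i\ne j}\varepsilon_i\varepsilon_j(m_{ij}-\tilde m_{ij})+O_{L^2}(h^4).
\]
The first term is orthogonal to $J^R$. In the window (\ref{window}), its $L^2$ norm is of order $h^2$ by Eq.~(\ref{different}).

For small fixed $h$, both $J^R_H-J^R$ and its component orthogonal to $J^R$ thus have norm of order $h^2$, whereas $\Delta_N\to\infty$. Therefore $1-C_H\asymp h^4/\Delta_N^2$. By Eq.~(\ref{theta}),
\begin{equation}
1-C_H(N)=H^2N^{2/3+o(1)},\qquad \zeta_H=1/3 .
\end{equation}

\section{Disorder chaos exponent $\zeta_J(\sigma)$}
\label{s_J}

\subsection{Droplet prediction}

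As in Ref.~\cite{MG}, the perturbed couplings are $(J+\delta J')/\sqrt{1+\delta^2}$. This is $J^{(\rho_0)}$ with $\rho_0=(1+\delta^2)^{-1/2}$. For $\sigma<1/2$, the scaling argument of Ref.~\cite{MG} compares $\delta\sqrt N$ with $N^\theta$ and suggests $\zeta_J=1/2-\theta$.

\subsection{Exact results}

As $\rho\to1$, $\mathcal T_\rho$ tends strongly to the identity in $L^2$. Eqs.~(\ref{cov}) and (\ref{grad}) therefore give, at any $T\ge0$,
\begin{equation}
\lim_{\delta\to0}\frac{1-C_\delta(N)}{\delta^2}=\frac{\mathcal G_N}{2\Delta_N^2},\qquad
\mathcal G_N\equiv\sum_{i<j}v_{ij}\,\E\big[(m_{ij}-\eta_{ij}\tilde m_{ij})^2\big].
\label{deltaexact}
\end{equation}
Clearly $\mathcal G_N\le2N$. For $\sigma<1/2$, Eq.~(\ref{vbounds}) gives $\mathcal G_N\ge(c/N)\,\E\|m-\eta\circ\tilde m\|_2^2$.

At $T=0$ we have $m_{ij}^2=1$. Lemma \ref{L2} and Eq.~(\ref{wK}) then give $\|m-\eta\circ\tilde m\|_2\ge N/5$ in almost every sample. So $\mathcal G_N\asymp N$, which completes the proof of Theorem \ref{T3}.

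In the window (\ref{window}), $\mathcal G_N\asymp N$ follows from Eq.~(\ref{order}). With Eq.~(\ref{theta}), the limit in Eq.~(\ref{deltaexact}) equals $N^{2/3+o(1)}$. Thus $\zeta_J=1/3$, and the proof of Theorem \ref{T1} is complete.

\section{Conclusion}
\label{s_concl}

We have obtained the following results for the long-range ring.

(a) For $\sigma<7/24$ and $\sigma/(1-\sigma)<T^2<1$,
\[
\theta=\frac16,\qquad\zeta_H=\zeta_J=\frac13 .
\]
This proves the prediction of Ref.~\cite{AWMK} in that window. The droplet exponent is the exponent of the sample-to-sample fluctuations of the SK free-energy.

(b) At $T=0$, the relation $\zeta_H=1/2-\theta$ holds for all $\sigma$, and $\zeta_J=1/2-\theta$ holds for $\sigma<1/2$. These are relations between the finite-size coefficients, so they do not require the exponents to exist as limits.

(c) At $T=0$, the values $\theta\simeq1/3$ and $\zeta_H\simeq\zeta_J\simeq1/6$ of Refs.~\cite{KY,MG} cannot be asymptotic for any $\sigma<7/24$. For $\sigma\le1/6$, for instance, $\theta\le7/30$ and $\zeta_H,\zeta_J\ge4/15$.

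We have not determined $\theta$ outside the window (\ref{window}). In particular, at $T=0$ we have only the bound of Theorem \ref{T2}. We expect both restrictions in Eq.~(\ref{window}) to be technical. The temperature chaos exponent and the overlap exponents of Ref.~\cite{MG} are not treated here.

\appendix

\section{Spatial homogeneity of the overlap}

We prove Lemma \ref{L1} by adapting the quadratic replica coupling of Guerra and Toninelli \cite{GT} and the related argument of Lata{\l}a (see \cite{Talagrand}). Those arguments start from independent spins and concern the replica-symmetric phase. Here the starting point is the low-temperature SK model, and the only property of it that we use is its permutation symmetry.

Let $\kappa=\sigma/(1-\sigma)$, so that $\beta^2\kappa<1$. Fix $\lambda_0>1$ and $p>1$ with $p\lambda_0\beta^2\kappa<1$. Fix $a\ge1$ with $1+8/a<\lambda_0$. A small constant $\epsilon>0$ will be chosen below.

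\subsection{Smooth and rough parts of the profile}

Expand $|\sin y|^{-2\sigma}=\sum_{n\ge0}c_n\cos^{2n}y$, where all $c_n\ge0$. For a fixed cutoff $n_0$ define, including the diagonal,
\[
V^0_{ij}=\frac{\gamma_N}N\sum_{n\le n_0}c_n\cos^{2n}\frac{\pi(i-j)}N .
\]
For $N>2n_0$, the eigenvalues of $V^0$ are
\[
\gamma_N\sum_{n\le n_0}c_n4^{-n}\binom{2n}{n+k},\qquad |k|\le n_0,
\]
and zero. Call $a_0$ the eigenvalue with $k=0$. It tends to $1$ when $N\to\infty$ and then $n_0\to\infty$. The other eigenvalues are nonnegative and at most
\[
\gamma_N\sum_{n\ge0}c_n4^{-n}\binom{2n}{n+1}=\gamma_N\int_0^1\frac{\cos2\pi x}{\sin^{2\sigma}\pi x}\,dx=\gamma_NI_\sigma\,\kappa=\kappa+o(1).
\]

Set $W_1=V^0-(a_0/N)\one\one^{\top}$ and $W_2=W-W_1$. Both matrices annihilate $\one$. The matrix $W_1$ is positive semidefinite, with rank at most $2n_0$ and norm at most $\kappa+o(1)$.

The off-diagonal entries of $V-V^0$ are nonnegative, and its diagonal entries are $O(1/N)$. Bounding norms by absolute row sums gives $\|W_2\|\le2|1-a_0|+O(1/N)$. We can therefore choose $n_0$, depending on $\epsilon$, such that for large $N$
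\[
\|W_2\|\le\epsilon,\qquad|\Tr W_2|=\Tr W_1\le C,\qquad\|W_2\|_2^2\le CD_N .
\]

Write $q_A(\tau)=\frac12\beta^2\tau^{\top}A\tau$, so that $Q=q_{W_1}+q_{W_2}$. Define
\[
X(\tau)=q_{W_1}(\tau)+a\,|q_{W_2}(\tau)|+a\epsilon\,|q_K(\tau)|\ge0 .
\]
It suffices to prove that $\E[\langle X\rangle_{12}^2]\le CD_N^2$.

\subsection{Estimate at the SK end of the interpolation}

At $t=0$ the joint law of the two samples is invariant under permutations of the sites. The disorder-averaged law of $\tau$ is thus a mixture of the uniform measures on the sets $\{\sum_i\tau_i=Nq\}$.

Each of these measures is at most $N+1$ times the product measure with mean $q$. Under the product measure, $\xi=\tau-q\one$ has independent centered coordinates, and $\E e^{b\xi_i}\le e^{b^2/2}$ by Hoeffding's lemma. Also $X(\tau)=X(\xi)$, since the three matrices annihilate $\one$.

Gaussian linearization of the quadratic form gives
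\[
\E\,e^{p\lambda_0q_{W_1}(\xi)}\le\det(1-p\lambda_0\beta^2W_1)^{-1/2}\le C .
\]
The exponential form of the Hanson-Wright inequality \cite{RV} states that, whenever $\|A\|$ is below an absolute constant,
\[
\E\,e^{\pm\xi^{\top}A\xi}\le\exp\big(|\Tr A|+C\|A\|_2^2\big).
\]
Let $p'$ be the conjugate exponent of $p$. Choose $\epsilon$ so small that this inequality applies to $A=p'\lambda_0a\beta^2W_2$ and to $A=p'\lambda_0a\beta^2\epsilon K$. H\"older's inequality with exponents $(p,2p',2p')$ then yields
\begin{equation}
\E\langle e^{\lambda_0X}\rangle_{12}\le e^{CD_N}\qquad\text{at }t=0,\ \text{for all }\rho .
\label{start}
\end{equation}

\subsection{Propagation along the interpolation}

Put $\lambda=\lambda(t)=\lambda_0-(1+8/a)t$, which is bounded away from zero on $[0,1]$. For $r,s\in\{1,2\}$ let
\[
Y^{rs}=\ln\langle e^{\lambda X}\rangle_{rs}\ge0,
\]
where the two configurations are drawn independently from the samples $r$ and $s$. Write $Y=Y^{12}$ and $Y^*=Y^{11}+Y^{22}+2Y^{12}$. The variables $Y^{11}$ and $Y^{22}$ have the law of $Y$ at $\rho=1$.

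Let $G$ be the product Gibbs measure on pairs $\omega=(S,S')$, and let $\nu=e^{\lambda X-Y}G$. Consider the sum of the two energies of $\omega$, multiplied by $\beta$. The $t$-derivative of its covariance is
\[
\Gamma(\omega,\hat\omega)=Q(S\circ\hat S)+Q(S'\circ\hat S')+\rho\,Q(S\circ\hat S')+\rho\,Q(S'\circ\hat S).
\]
In particular $\Gamma(\omega,\omega)=2\rho\,Q(S\circ S')$. For $g=(1+Y)^2$, with derivatives $g'=2(1+Y)\ge g''=2$, Eq.~(\ref{interp}) gives
\begin{align}
\frac d{dt}\E g=\E\Big\{&g'\big[\dot\lambda\,\nu(X)+\rho\,\nu(Q)-\rho\,G(Q)\big]-\tfrac12(g'-g'')\,\nu\otimes\nu(\Gamma)\nonumber\\
&-g''\,\nu\otimes G(\Gamma)+\tfrac12(g'+g'')\,G\otimes G(\Gamma)\Big\}.
\label{deriv}
\end{align}

Let $X_4(\omega,\hat\omega)$ be the sum of $X$ over the four products that appear in $\Gamma$. Since $q_{W_1}\ge0$ and $a\ge1$,
\[
|Q|\le X,\qquad -X_4/a\le\Gamma\le X_4 .
\]
The relative entropy of $\nu$ with respect to $G$ is $\lambda\nu(X)-Y\le\lambda\nu(X)$. Apply the entropy inequality
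\[
\pi(f)\le\mathrm{Ent}(\pi|\pi_0)+\ln\pi_0(e^f)
\]
to each of the four terms of $\lambda X_4$, with $\pi_0=G\otimes G$. This gives
\[
\nu\otimes\nu(X_4)\le8\nu(X)+\frac{Y^*}\lambda,\qquad
\nu\otimes G(X_4)\le4\nu(X)+\frac{Y^*}\lambda,\qquad
G\otimes G(X_4)\le\frac{Y^*}\lambda .
\]
Jensen's inequality also gives $G(X)\le Y/\lambda$. Inserting these bounds in Eq.~(\ref{deriv}), we obtain
\[
\frac d{dt}\E g\le\E\Big\{g'\Big[\Big(\dot\lambda+1+\frac8a\Big)\nu(X)+\frac{4Y^*}\lambda\Big]\Big\}=\frac8\lambda\,\E\big[(1+Y)Y^*\big].
\]

Let $f(t)=\sup_\rho\E[(1+Y)^2]$. By the Cauchy-Schwarz inequality, $f(t)\le f(0)+C\int_0^tf$. Eq.~(\ref{start}) implies $f(0)\le CD_N^2$, so Gronwall's lemma gives $f(t)\le CD_N^2$ on $[0,1]$. Since $\langle X\rangle_{12}\le Y/\lambda(1)$, Lemma \ref{L1} follows. $\square$

\end{document}
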